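\documentclass[runningheads]{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\dee}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\obs}{\mathit{obs}}

\begin{document}

\title{A short proof of the logical characterization of a behavioural
pseudometric for continuous-time Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A short proof of a logical characterization in continuous time}
\institute{}
\maketitle

\begin{abstract}
Chen, Clerc and Panangaden defined a behavioural pseudometric for
continuous-time Markov processes by iterating a functional. They proved that
it is a least fixpoint and that it is characterized by a real-valued logic.
In this work, we give a short and elementary proof of both statements.

The proof rests on one finite linear program, whose primal solution gives a
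coupling and whose dual solution can be written as a formula. It uses neither
the Kantorovich duality on infinite spaces, nor a Stone--Weierstrass theorem,
nor Sion's minimax theorem. It also identifies the $n$-th iterate with the
formulas of modal depth at most $n$, and it covers the undiscounted case.
\end{abstract}

\section{Introduction}

Probabilistic bisimulation~\cite{Larsen91} tells us whether two states of a
random system behave in the same way. A behavioural pseudometric tells us by
how much they differ. There are two natural ways of measuring this. One can
try to match the evolutions from the two states as cheaply as possible, which
leads to a fixpoint. One can also try to separate the states by a test, which
leads to a real-valued logic. In discrete time, the agreement of the two goes
back to Desharnais et al.~\cite{Desharnais04} and to van Breugel and
Worrell~\cite{vanBreugel05}.

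Chen, Clerc and Panangaden~\cite{Chen25a} established this agreement for
processes, such as Brownian motion, that have no notion of a next step. They
iterate a functional $\cF_c$, where $0<c<1$ is a discount factor, and call the
limit $\overline{\delta}^c$. They show that $\overline{\delta}^c$ is the least
fixpoint of $\cF_c$ above the distance between observations, and that it
equals the pseudometric $\lambda^c$ of a logic. Their argument combines the
Kantorovich duality, a stability theorem for optimal transport, Sion's minimax
theorem and the lattice version of the Stone--Weierstrass theorem. Their later
paper~\cite{Chen25b} recalls the result and refers to~\cite{Chen25a} for the
proof. In discrete time, Luckhardt et al.~\cite{Luckhardt25} treat analytic
state spaces, again with general duality and minimax theorems.

In this work, we obtain the whole result from the duality theorem of finite
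linear programming and Prokhorov's theorem. The earlier proof takes an
abstract optimal test function on the state space, and must then approximate
it by formulas. We go in the other direction. We start from $k$ formulas,
round their values to a finite grid, and solve the transport problem on that
grid. The dual solution is a finite table of rational numbers, which the
connectives of the logic can express directly. The primal solution gives a
coupling whose cost is almost matched by that formula. It follows that
applying $\cF_c$ amounts to adding one layer of modalities, and everything else
is a consequence of this identity.

The ingredients have precedents. Enumerating the formulas and taking a weak
limit of couplings is a step that we keep from~\cite{Chen25a}. Mapping a space
to a cube by finitely many functions appears in the work of Ambrosio et
al.~\cite{Ambrosio16}, and starting from finitely supported measures is a
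classical route to duality~\cite[Chapter~5]{Villani08}. Our formula is an
instance of McShane's Lipschitz extension~\cite{McShane34}. For finite Markov
chains, Rady and van Breugel~\cite{Rady25} build formulas from optimal dual
solutions. The comparison of iterates with modal depth is known for discrete
systems, see Wild et al.~\cite{Wild18}. Our contribution is to combine these
ideas into a single construction that replaces the machinery listed above.

\paragraph*{Outline of the paper:}
Sections~\ref{sec:background} and~\ref{sec:processes} contain background on
transport and on Markov processes. Section~\ref{sec:definitions} recalls the
functional and the logic. The construction and the main theorem are in
Section~\ref{sec:main}. We compare the two proofs in
Section~\ref{sec:conclusion}.

\section{Mathematical background}
\label{sec:background}

All measures are Borel, and we write $\mu(f)$ for $\int f~\dee\mu$. A real
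function $f$ is \emph{nonexpansive} for a pseudometric $m$ if
$|f(x)-f(y)|\leq m(x,y)$ for all $x,y$.

\subsection{Couplings}

Let $\mu$ and $\nu$ be probability measures on a Polish space $E$. Their
\emph{couplings} are the probability measures on $E\times E$ with marginals
$\mu$ and $\nu$, and they form a set $\Gamma(\mu,\nu)$. The \emph{transport
cost} for a Borel function $m:E\times E\to[0,1]$ is
\[ W(m)(\mu,\nu)=\inf_{\gamma\in\Gamma(\mu,\nu)}\int m~\dee\gamma . \]

On a Polish space, every probability measure is tight, and by Prokhorov's
theorem every uniformly tight sequence of probability measures has a weakly
convergent subsequence~\cite[Theorems 1.3 and 5.1]{Billingsley99}. This has
the following standard consequence.

\begin{lemma}
\label{lemma:compact}
Every sequence in $\Gamma(\mu,\nu)$ has a subsequence that converges weakly to
an element of $\Gamma(\mu,\nu)$.
\end{lemma}

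\begin{proof}
For $K$ compact, every coupling gives mass at most
$\mu(E\setminus K)+\nu(E\setminus K)$ to the complement of $K\times K$, so the
sequence is uniformly tight. Weak limits have the same marginals because the
projections are continuous. \hfill$\square$
\end{proof}

\subsection{Optimal transport on a finite set}

The only duality that we need is the finite one. A feasible and bounded linear
program has an optimal solution, so does its dual, and the two optimal values
are equal~\cite[Section~7.4]{Schrijver86}. We use it in this familiar form.

\begin{lemma}
\label{lemma:finite}
Let $\rho$ be a metric with values in $[0,1]\cap\bQ$ on a finite set $V$, and
let $a,b$ be probability distributions on $V$. There are a coupling $\pi$ of
$a$ and $b$ and a nonexpansive $h:V\to[0,1]\cap\bQ$ such that
\[ \sum_{u,v}\pi(u,v)\,\rho(u,v)\leq a(h)-b(h). \]
\end{lemma}

\begin{proof}
Let $\pi$ minimize the left-hand side. By linear programming duality, the
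minimum is $a(\phi)-b(\psi)$ for some $\phi,\psi$ with
$\phi(u)-\psi(v)\leq\rho(u,v)$ for all $u,v$. The function
$h(u)=\min_v(\rho(u,v)+\psi(v))$ is nonexpansive and $\phi\leq h\leq\psi$, so it
satisfies the inequality. Subtracting its minimum makes it $[0,1]$-valued.
Finally, the nonexpansive maps $V\to[0,1]$ form a polytope with rational
vertices, and we may replace $h$ by a vertex that maximizes $a(h)-b(h)$.
\hfill$\square$
\end{proof}

\section{Background on continuous-time Markov processes}
\label{sec:processes}

We work in the setting of~\cite{Chen25a}. The state space $E$ is locally
compact, Hausdorff and second countable, hence Polish. We write $C_0(E)$ for
the continuous functions vanishing at infinity, with the supremum norm. For a
Markov kernel $P_t$, we write $P_t(x)$ for the probability measure
$P_t(x,\cdot)$, and $P_tf(x)$ for the integral of $f$ against it.

\begin{definition}
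A \emph{continuous-time Markov process} consists of a continuous
\emph{observable} $\obs:E\to[0,1]$ and Markov kernels $(P_t)_{t\geq0}$ that
form a Feller--Dynkin semigroup: each $P_t$ maps $C_0(E)$ to itself, $P_0$ is
the identity, $P_sP_t=P_{s+t}$, and $\|P_tu-u\|\to0$ as $t\downarrow0$ for
every $u\in C_0(E)$.
\end{definition}

The definition in~\cite{Chen25a} also asks that $x\mapsto P_t(x)$ be weakly
continuous. This is automatic, and so is continuity in time.

\begin{lemma}
\label{lemma:feller}
If $f:E\to[0,1]$ is continuous, then so is $(t,x)\mapsto P_tf(x)$.
\end{lemma}

\begin{proof}
For $u\in C_0(E)$, the map $(t,x)\mapsto P_tu(x)$ is continuous since
$\|P_tu-P_su\|\leq\|P_{|t-s|}u-u\|$. Choose $\chi_j\in C_0(E)$ with
$0\leq\chi_j\uparrow1$. Then $P_tf(x)=\sup_jP_t(\chi_jf)(x)$ is lower
semi-continuous in $(t,x)$. For the same reason, so is
$P_t(1-f)(x)=1-P_tf(x)$. \hfill$\square$
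\end{proof}

\section{The two pseudometrics}
\label{sec:definitions}

From now on we fix a process and a discount factor $0<c\leq1$, which we drop
from the notation. The functional, the logic and their pseudometrics are those
of~\cite{Chen25a}, where $c<1$.

\subsection{Through a functional}

Let $\cP$ be the set of lower semi-continuous pseudometrics
$E\times E\to[0,1]$, ordered pointwise. For $m\in\cP$, put
\[ \cF(m)(x,y)=\sup_{t\geq0}\,c^t\,W(m)(P_t(x),P_t(y)). \]
The functional $\cF$ is monotone. Its iterates and their limit are
\[ \delta_0(x,y)=|\obs(x)-\obs(y)|,\qquad \delta_{n+1}=\cF(\delta_n),\qquad
\overline{\delta}=\sup_n\delta_n . \]
This requires each $\delta_n$ to lie in $\cP$, which will be part of
Theorem~\ref{thm:main}.

\subsection{Through a real-valued logic}

The formulas of the logic $\Lambda$ are given by
\[ f ::= q ~|~ \obs ~|~ \min\{f_1,f_2\} ~|~ 1-f ~|~ f\ominus q ~|~
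\langle t\rangle f \qquad (q\in[0,1]\cap\bQ,\ t\in\bQ_{\geq0}). \]
We identify a formula with the function $E\to[0,1]$ that it denotes, where
$f\ominus q=\max\{0,f-q\}$ and $\langle t\rangle f=c^tP_tf$. There are
countably many formulas, and they are continuous by Lemma~\ref{lemma:feller}.
We call the constants $q$ and the operations $\min$, $1-(\cdot)$ and
$(\cdot)\ominus q$ the \emph{connectives}. They also express
\begin{align*}
\max\{f_1,f_2\}&=1-\min\{1-f_1,1-f_2\},\\
f\oplus q:=\min\{1,f+q\}&=1-((1-f)\ominus q),\\
|f-q|&=\max\{f\ominus q,\ (1-f)\ominus(1-q)\}.
\end{align*}

A nonempty set $S$ of continuous functions $E\to[0,1]$ defines the pseudometric
\[ d_S(x,y)=\sup_{f\in S}|f(x)-f(y)|. \]
It lies in $\cP$, being a supremum of continuous pseudometrics. The logical
pseudometric is $\lambda=d_\Lambda$. We also write $\Lambda_n$ for the set of
formulas in which modalities $\langle t\rangle$ are nested at most $n$ deep,
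and $\lambda_n=d_{\Lambda_n}$. Thus $\lambda=\sup_n\lambda_n$.

\section{Comparing the functional and the logic}
\label{sec:main}

\subsection{A coupling and a formula from one linear program}

\begin{definition}
A \emph{test family} is a countable set of continuous functions $E\to[0,1]$
that is closed under the connectives.
\end{definition}

The sets $\Lambda_n$ and $\Lambda$ are test families. All the work lies in the
next statement.

\begin{proposition}
\label{prop:key}
For every test family $L$ and all probability measures $\mu,\nu$ on~$E$,
\[ W(d_L)(\mu,\nu)=\sup_{f\in L}|\mu(f)-\nu(f)|. \]
\end{proposition}

\begin{proof}
Call the right-hand side $s$. For every $f\in L$ and every coupling $\gamma$,
\[ |\mu(f)-\nu(f)|=\left|\int(f(x)-f(y))~\gamma(\dee x,\dee y)\right|
\leq\int d_L~\dee\gamma . \]
So it suffices to find a coupling of cost at most $s$.

Enumerate $L=\{f_1,f_2,\dots\}$ and fix $k\geq1$. Give $[0,1]^k$ the maximum
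norm, and put $F=(f_1,\dots,f_k)$ and $m_k(x,y)=\|F(x)-F(y)\|$. Rounding down
the coordinates of $F$ gives a Borel map $r$ from $E$ to the grid
$V=\{0,\frac1k,\dots,1\}^k$, with $\|F(x)-r(x)\|\leq1/k$. Apply
Lemma~\ref{lemma:finite} to $\rho(u,v)=\|u-v\|$ and to the laws of $r$ under
$\mu$ and $\nu$. We obtain $\pi$ and $h$, from which we define
\[ \gamma_k=\sum_{\pi(u,v)>0}\pi(u,v)~\mu(\,\cdot\mid r=u)\otimes
\nu(\,\cdot\mid r=v),
\qquad
g=\min_{v\in V}\Big(\big(\max_{j\leq k}|f_j-v_j|\big)\oplus h(v)\Big). \]

The measure $\gamma_k$ is a coupling of $\mu$ and $\nu$, under which
$(r(x),r(y))$ has law $\pi$. The function $g$ is built from $f_1,\dots,f_k$ by
connectives, so $g\in L$. Its value at $x$ is
$\min_v\min\{1,\|F(x)-v\|+h(v)\}$. Replacing $F(x)$ by $r(x)$ changes this
value by at most $1/k$, and turns it into $h(r(x))$ because $h$ is
nonexpansive and at most $1$. Hence $|g-h\circ r|\leq1/k$, and
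\begin{align*}
\int m_k~\dee\gamma_k
&\leq\sum_{u,v}\pi(u,v)\,\|u-v\|+\frac2k
\leq\mu(h\circ r)-\nu(h\circ r)+\frac2k\\
&\leq\mu(g)-\nu(g)+\frac4k\leq s+\frac4k .
\end{align*}

By Lemma~\ref{lemma:compact}, a subsequence of $(\gamma_k)$ converges weakly to
a coupling $\gamma$. Each $m_j$ is bounded and continuous, and $m_j\leq m_k$
for $k\geq j$, so $\int m_j~\dee\gamma\leq s$. Since $m_j\uparrow d_L$, monotone
convergence gives $\int d_L~\dee\gamma\leq s$. \hfill$\square$
\end{proof}

\begin{remark}
In~\cite{Chen25a}, $W(m)$ is also written as a supremum over nonexpansive
functions. The first display of the proof holds for every bounded Borel $f$
that is nonexpansive for $d_L$. So for $m=d_L$, the proposition proves that the
two descriptions agree, and either may be taken as the definition.
\end{remark}

\subsection{The main theorem}

For a test family $L$, write
$\Diamond L=\{c^tP_tf ~|~ t\in\bQ_{\geq0},\ f\in L\}$.

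\begin{corollary}
\label{cor:step}
For every test family $L$, we have $\cF(d_L)=d_{\Diamond L}$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:key},
$\cF(d_L)(x,y)=\sup_{f\in L}\sup_{t\geq0}|c^tP_tf(x)-c^tP_tf(y)|$. By
Lemma~\ref{lemma:feller}, the inner supremum may be taken over rational $t$.
\hfill$\square$
\end{proof}

\begin{theorem}
\label{thm:main}
Let $0<c\leq1$. Every $\delta_n$ is well defined and equal to $\lambda_n$, and
\[ \overline{\delta}=\lambda . \]
Moreover, this pseudometric is the least fixpoint of $\cF$ in $\cP$ that lies
above $\delta_0$.
\end{theorem}

\begin{proof}
Constants are nonexpansive for any pseudometric, and the other connectives
preserve nonexpansiveness. Therefore closing a set $S$ under the connectives
does not change $d_S$. Now $\Lambda_0$ is the closure of $\{\obs\}$, and
$\Lambda_{n+1}$ is the closure of $\Diamond\Lambda_n$, which contains
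$\obs=\langle0\rangle\obs$. Also $\Diamond\Lambda=\Lambda$, since
$f=\langle0\rangle f$. With Corollary~\ref{cor:step}, these three facts give
\[ \lambda_0=\delta_0,\qquad\cF(\lambda_n)=\lambda_{n+1},\qquad
\cF(\lambda)=\lambda . \]
By induction, $\delta_n=\lambda_n\in\cP$ for all $n$. Hence
$\overline{\delta}=\lambda$, and this is a fixpoint above $\delta_0$.

If $m\in\cP$ is a fixpoint and $\delta_n\leq m$, then
$\delta_{n+1}\leq\cF(m)=m$. So $\delta_0\leq m$ implies
$\overline{\delta}\leq m$. \hfill$\square$
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For $c<1$, Theorem~\ref{thm:main} contains Theorems 1 to 4 of~\cite{Chen25a}.
Let us see what has become of the obstacles met there.

The first obstacle was to know that $\cF$ can be iterated. This was done by
proving that $\cF$ preserves continuous pseudometrics, with the stability of
optimal transport and a compactness argument in time that needs $c<1$. Here
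each iterate is a supremum over formulas, so it is lower semi-continuous, and
that is enough. This is also why $c=1$ needs no extra work. The continuity of
the iterates for $c<1$ plays no part in our proof, but we recover it in
Appendix~\ref{app:continuity} for completeness.

The second obstacle was to show that the limit is a fixpoint, which was done
with Sion's minimax theorem. Here it is Corollary~\ref{cor:step} for
$L=\Lambda$.

The third obstacle was to pass from an optimal dual function to formulas. This
took the Kantorovich duality on $E$, an interpolation at pairs of states, the
lattice Stone--Weierstrass theorem on compact sets, and an estimate outside
those sets. Here the dual function lives on a finite grid, and the single
formula $g$ reproduces it within $1/k$ on the whole state space.

Finally, the semigroup law and local compactness serve only to prove
Lemma~\ref{lemma:feller}. The theorem therefore holds for any Markov kernels
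$(P_t)_{t\geq0}$ on a Polish space such that $P_0$ is the identity and
$(t,x)\mapsto P_t(x)$ is weakly continuous.

\appendix

\section{Continuity of the iterates}
\label{app:continuity}

Nothing above depends on this appendix. We use Skorokhod's representation
theorem~\cite[Theorem~6.7]{Billingsley99}: if $\mu_k\to\mu$ weakly on a Polish
space, then there are random variables $X_k$ and $X$ with these laws, on a
common probability space, such that $X_k\to X$ almost surely.

\begin{proposition}
If $c<1$, then every $\delta_n$ is continuous on $E\times E$.
\end{proposition}

\begin{proof}
The claim is clear for $\delta_0$. Suppose that it holds for $m=\delta_n$.
Since $m=d_{\Lambda_n}$, Proposition~\ref{prop:key} shows that $W(m)$ is a
pseudometric. If $\mu_k\to\mu$ weakly, then
$W(m)(\mu_k,\mu)\leq\mathbb{E}[m(X_k,X)]\to0$ by dominated convergence.
Together with Lemma~\ref{lemma:feller} and the triangle inequality, this shows
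that
\[ (t,x,y)\mapsto c^t\,W(m)(P_t(x),P_t(y)) \]
is continuous. It is bounded by $c^t$, so it extends continuously by $0$ at
$t=\infty$. Its supremum over the compact space $[0,\infty]$ is then continuous
in $(x,y)$, and this supremum is $\delta_{n+1}$. \hfill$\square$
\end{proof}

\end{document}
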